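# A short proof of the universal property of standard Borel spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that standard Borel spaces form the bi-initial countably complete Boolean extensive category. More generally, for every infinite regular cardinal $\kappa$, the dual of the category of $\kappa$-presented $\kappa$-complete Boolean algebras is the bi-initial $\kappa$-complete Boolean extensive category. The known proof uses a new fragment of infinitary logic, its syntactic categories, and quantifier elimination. We give a direct proof that uses none of these. We also prove the two classical theorems involved, those of LaGrange and of Loomis–Sikorski.

## 1. Introduction

Fix an infinite regular cardinal $\kappa$. *$\kappa$-small* means of cardinality less than $\kappa$. An *algebra* is a Boolean algebra, possibly with $0=1$, that has all $\kappa$-small joins. Homomorphisms and subalgebras are required to respect these joins. An algebra is *$\kappa$-presented* if it has a presentation with $\kappa$-small sets of generators and relations.

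Let $\mathsf S$ be the opposite of the category of $\kappa$-presented algebras. A homomorphism $f\colon A\to B$, regarded as a morphism of $\mathsf S$, is written $f^\circ\colon B^\circ\to A^\circ$.

Chen's theorem has two versions, one for finite coproducts and one for $\kappa$-small coproducts. To prove both at once, fix $\lambda\in\{\omega,\kappa\}$. Call a category *admissible* if it has the following three properties.

- It is *$\kappa$-complete*: it has $\kappa$-small limits.
- It is *$\lambda$-extensive*: it has $\lambda$-small coproducts, and they are disjoint and stable under pullback. Disjointness means that the injections are monic and the pullback of two different injections is initial. Stability of the empty coproduct means that every map to the initial object is invertible.
- It is *Boolean*: each subobject poset $\operatorname{Sub}X$ is a Boolean algebra.

Call a functor between such categories *admissible* if it preserves $\kappa$-small limits and $\lambda$-small coproducts. As usual, we choose a universe in which the admissible categories under discussion are essentially small.

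**Theorem** (Chen [2, Theorems 1.1 and 1.2]).

1. *The category $\mathsf S$ is admissible.*
2. *For every admissible category $\mathsf C$ there is an admissible functor $\mathsf S\to\mathsf C$. Between any two such functors there is exactly one natural transformation, and it is invertible.*
3. *If $\kappa=\omega_1$, then $\mathsf S$ is equivalent to the category $\mathsf{SBor}$ of standard Borel spaces and Borel maps.*

*Thus $\mathsf S$ is bi-initial among $\kappa$-complete Boolean ($\kappa$-)extensive categories, and $\mathsf{SBor}$ is bi-initial among countably complete Boolean (countably) extensive categories.*

### Previous work

In [2], part 1 rests on LaGrange's amalgamation theorem [6], which is quoted. Part 3 is a form of the Loomis–Sikorski theorem [7, 9].

Part 2 is the main contribution of [2]. To prove it, Chen introduces an "almost quantifier-free" fragment of $\mathcal L_{\kappa\kappa}$ with its own proof system. He constructs its syntactic categories, and proves soundness and a universal property for them. He then identifies one syntactic category with $\mathsf S$ by quantifier elimination, using an algebraic form of the Lusin–Suslin theorem.

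I know of no other proof of part 2. Chen's later paper [3] generalizes LaGrange's results and refers to [2] for the universal property. Rischel [8] builds on the theorem to characterize the category of Markov kernels.

### What is new

The new contribution is the proof of part 2, in Section 4. We define the required functor $F$ by the formula

$$\mathsf C(X,FA^\circ)\cong\operatorname{Hom}(A,\operatorname{Sub}X),$$

and deduce both its admissibility and its uniqueness from that formula. No auxiliary category is built, so none has to be identified with $\mathsf S$. This removes all the logical apparatus of [2, §5], together with the subextensive categories and the Lusin–Suslin lemma [2, Lemma 3.5] that support it. Defining a functor by such a formula is a standard device of functorial semantics; see Gabriel–Ulmer [4].

The other sections give short proofs of known facts, so that no result of [2] or [6] is assumed. Lemma 1 is standard (compare [1]), and the presentation arguments in Proposition 3 are adapted from [2, §3]. Beyond elementary category theory and Boolean algebra, we use only the regular open algebra of a space. Part 3 also uses Stone's representation theorem and the Baire category theorem.

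## 2. Subobjects

**Lemma 1.** *Let $\mathsf C$ be admissible.*

*(a) A $\lambda$-small family of subobjects $U_j$ of $X$ exhibits $X$ as their coproduct if and only if it is a partition of $\operatorname{Sub}X$, that is, a pairwise disjoint family with join $X$.*

*(b) Each $\operatorname{Sub}X$ is an algebra. The pullback maps $u^*\colon\operatorname{Sub}X\to\operatorname{Sub}Y$ are homomorphisms. So are the maps $\operatorname{Sub}X\to\operatorname{Sub}GX$ induced by an admissible functor $G$.*

*(c) The presheaf $\operatorname{Sub}$ is represented by $1\sqcup1$.*

*Proof.* (a) Every object mapping to $0$ is initial, so $0\to X$ is monic and is the least subobject. Either condition in (a) therefore implies that $U_j\times_XU_k=0$ for $j\ne k$. Assume this, and put $U=\coprod_jU_j$. Stability under pullback gives

$$U\times_XU\cong\coprod_{j,k}U_j\times_XU_k\cong\coprod_jU_j=U.$$

Thus the diagonal of $U\to X$ is invertible, so $U\to X$ is monic. By the universal property of the coproduct, this subobject is the join of the $U_j$. This proves (a).

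(b) Limits provide $\kappa$-small meets in $\operatorname{Sub}X$, and complements then provide joins. Pullbacks and admissible functors preserve these meets. They also preserve binary coproducts, and hence complements by (a).

(c) Let $t$ be the first summand of $1\sqcup1$. By (a), the second is $\neg t$. By (b), a map $\chi\colon X\to1\sqcup1$ satisfies $\chi^*t=U$ exactly when it sends $U$ into $t$ and $\neg U$ into $\neg t$. Since $X=U\sqcup\neg U$, there is exactly one such map. ∎

## 3. The category $\mathsf S$ is admissible

Write $K(I)$ for the free algebra on a set $I$, and $K=\{0,x,\neg x,1\}$ for the free algebra on one generator. For $a\in A$, let $A/a$ be the quotient of $A$ by the relation $a=1$. Concretely, it is the interval $[0,a]$, with quotient map $b\mapsto a\wedge b$.

A $\kappa$-small family of relations $s_j=t_j$ is equivalent to the single relation $\bigwedge_j(s_j\leftrightarrow t_j)=1$. So the $\kappa$-presented algebras are, up to isomorphism, the algebras $K(I)/r$ with $I$ $\kappa$-small. We may always enlarge $I$, by adding generators and setting them equal to $0$.

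We use three elementary facts.

**(A1)** The $\kappa$-presented algebras are closed under $\kappa$-small colimits of algebras. For coproducts, take the disjoint union of presentations and use regularity of $\kappa$. For coequalizers, add one relation for each generator of the domain. Conversely, a presentation exhibits an algebra as a coequalizer of two maps between coproducts of copies of $K$. Hence *$\mathsf S$ has $\kappa$-small limits and is generated under them by $K^\circ$.*

**(A2)** The pushout of $A\to A/a$ along $f\colon A\to B$ is $B\to B/f(a)$.

**(A3)** If $(a_j)$ is a $\kappa$-small partition of $A$, with zero members allowed, then $A\to\prod_jA/a_j$ is an isomorphism. Its inverse is $(b_j)\mapsto\bigvee_jb_j$.

The one substantial ingredient of part 1 is the next lemma. Its proof combines the basic step of Lusin's separation theorem with a poset of pairs, as in the amalgamation of forcing notions.

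**Lemma 2** (LaGrange [6]). *Every subalgebra $A\subseteq B$ is the equalizer of two homomorphisms $g,h\colon B\to D$. Consequently every epimorphism of algebras is surjective.*

*Proof.* Call a pair $(x,y)\in B\times B$ *separated* if $x\le a\le\neg y$ for some $a\in A$. This condition is symmetric in $x$ and $y$, and it passes to smaller pairs. Taking the join of the separating elements shows:

$(*)$ If $(x_j,y)$ is separated for every $j$ in a $\kappa$-small set, then so is $(\bigvee_jx_j,\,y)$.

Let $T$ be the set of pairs that are not separated, ordered coordinatewise. Give $T$ the topology whose open sets are its downward closed subsets. Recall that the regular open sets of any space form a complete Boolean algebra, and that the map $\rho(U)=\operatorname{int}\overline U$, from open sets to regular open sets, preserves finite meets and arbitrary joins (see [5, Chapter 10]). Let $D$ be the regular open algebra of $T$. For $b\in B$, put

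$$U_b=\{(x,y)\in T:x\le b\},\qquad V_b=\{(x,y)\in T:y\le b\},$$

and define $g(b)=\rho(U_b)$ and $h(b)=\rho(V_b)$.

The map $g$ preserves finite meets, since $U_1=T$ and $U_{b\wedge c}=U_b\cap U_c$. Now let $b=\bigvee_jb_j$ be a $\kappa$-small join, possibly empty. If $(x,y)\in U_b$, then $x=\bigvee_j(x\wedge b_j)$. By $(*)$, some $(x\wedge b_j,y)$ lies in $T$. This pair is below $(x,y)$ and belongs to $U_{b_j}$. Hence $\bigcup_jU_{b_j}$ is dense in $U_b$, and so $g(b)=\bigvee_jg(b_j)$. Thus $g$ is a homomorphism, and by symmetry so is $h$.

Finally,

$$g(b)\le h(b)\iff U_b\cap V_{\neg b}=\varnothing\iff(b,\neg b)\text{ is separated}\iff b\in A.$$

The same holds with $g$ and $h$ exchanged, so $g(b)=h(b)$ exactly when $b\in A$. For the last assertion, take $A$ to be the image of the epimorphism. ∎

**Proposition 3.** *The category $\mathsf S$ is admissible, and $a\mapsto(A/a)^\circ$ is an isomorphism $A\cong\operatorname{Sub}A^\circ$.*

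*Proof.* Limits are given by (A1).

*Coproducts.* Take a $\kappa$-small family of $\kappa$-presented algebras, and write them as $A_j=K(I)/r_j$ with a common $\kappa$-small set $I$. Let $B$ be generated by $I$ and new elements $e_j$, subject to the relations that $(e_j)$ is a partition and that $e_j\le r_j$ for each $j$. Then $B$ is $\kappa$-presented. Imposing $e_j=1$ makes the other $e_k$ zero and leaves only the relation $r_j=1$. So $B/e_j\cong A_j$, and (A3) gives $B^\circ=\coprod_jA_j^\circ$.

The injections are monic because quotient maps are surjective. By (A2), the pullback of two different injections is $(B/0)^\circ$, which is initial. Homomorphisms preserve $\kappa$-small partitions, so (A2) and (A3) show that the coproduct is stable under pullback.

*Subobjects.* We have $(A/a)^\circ\le(A/b)^\circ$ exactly when $b$ becomes $1$ in $A/a$, that is, when $a\le b$. It remains to show that every monomorphism $f^\circ\colon B^\circ\to A^\circ$ is of this form.

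The pushout of $f$ with itself is $\kappa$-presented, so its two injections are equal. Hence $f$ is an epimorphism in the category of all algebras, and it is surjective by Lemma 2.

Write $B=K(J)/r$, with quotient map $q\colon K(J)\to B$. Since $f$ is surjective, there is a homomorphism $s\colon K(J)\to A$ with $fs=q$. Choose a $\kappa$-small generating family $(x_i)$ of $A$, and elements $t_i\in K(J)$ with $q(t_i)=f(x_i)$. Put

$$a=s(r)\wedge\bigwedge_i\bigl(x_i\leftrightarrow s(t_i)\bigr).$$

Since $f(a)=1$, the map $f$ induces a homomorphism $A/a\to B$. Since $a\le s(r)$, the map $s$ induces a homomorphism $B\to A/a$. The composite on $B$ is the identity because $fs=q$. The composite on $A/a$ is the identity because it sends $x_i$ to $s(t_i)$, which equals $x_i$ in $A/a$. So $f^\circ$ represents the subobject $(A/a)^\circ$. ∎

This proves part 1.

## 4. The universal property

Let $\mathsf C$ be admissible. We prove part 2 in four steps.

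**Step 1: construction of $F$.** By Lemma 1(b), there is a functor

$$\mathsf S\to[\mathsf C^{\mathrm{op}},\mathsf{Set}],\qquad A^\circ\mapsto\operatorname{Hom}(A,\operatorname{Sub}(-)).$$

It preserves $\kappa$-small limits, because these are colimits of algebras. It sends $K^\circ$ to $\operatorname{Sub}$, which is representable by Lemma 1(c). Representable presheaves on $\mathsf C$ are closed under $\kappa$-small limits, so by (A1) every value of the functor is representable.

The Yoneda lemma now gives a functor $F\colon\mathsf S\to\mathsf C$ preserving $\kappa$-small limits, together with bijections

$$\mathsf C(X,FA^\circ)\cong\operatorname{Hom}(A,\operatorname{Sub}X),\qquad u\mapsto u^*\circ\eta_A,\tag{1}$$

natural in $X$ and $A$. Here $\eta_A\colon A\to\operatorname{Sub}FA^\circ$ is the homomorphism corresponding to the identity map.

**Step 2: $F$ is admissible.** Let $a\in A$. By (1), a map $u\colon X\to FA^\circ$ factors through the monomorphism $F(A/a)^\circ\to FA^\circ$ exactly when $u^*\eta_A(a)=X$. This says that $u$ factors through $\eta_A(a)$. Therefore

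$$F(A/a)^\circ=\eta_A(a)\quad\text{in }\operatorname{Sub}FA^\circ.$$

By Lemma 1(a) and Proposition 3, the injections of a $\lambda$-small coproduct in $\mathsf S$ are the maps $(A/a_j)^\circ\to A^\circ$ for some partition $(a_j)$ of $A$. The functor $F$ sends them to the subobjects $\eta_A(a_j)$. These form a partition because $\eta_A$ is a homomorphism. By Lemma 1(a) they form a coproduct.

**Step 3: every admissible $G\colon\mathsf S\to\mathsf C$ has a natural transformation to $F$.** Proposition 3 and Lemma 1(b) give homomorphisms

$$\gamma_A\colon A\cong\operatorname{Sub}A^\circ\longrightarrow\operatorname{Sub}GA^\circ.$$

Under (1), these correspond to maps $GA^\circ\to FA^\circ$. For $f\colon A\to B$, the naturality square of these maps corresponds to the equation

$$(Gf^\circ)^*\circ\gamma_A=\gamma_B\circ f.$$

This holds by (A2), because $G$ preserves pullbacks.

**Step 4: natural transformations are unique and invertible.** Let $\theta,\theta'\colon G\to H$ be natural transformations between admissible functors $\mathsf S\to\mathsf C$. At the terminal object $1$, both components are the unique map between two terminal objects.

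By (A3), the partition $(x,\neg x)$ of $K$ gives $K^\circ=1\sqcup1$. Both functors preserve this coproduct, so naturality gives

$$\theta_{K^\circ}=\theta_1\sqcup\theta_1=\theta'_{K^\circ},$$

and this map is invertible. Since $G$ and $H$ preserve $\kappa$-small limits, the objects at which $\theta$ and $\theta'$ agree and are invertible are closed under such limits. By (A1), $\theta=\theta'$ and $\theta$ is invertible.

Now let $G$ and $H$ be any two admissible functors $\mathsf S\to\mathsf C$. Step 3 gives transformations $G\to F\leftarrow H$. By Step 4 they are invertible, so there is a transformation $G\to H$, and it is the only one. This proves part 2. ∎

## 5. Standard Borel spaces

Let $\kappa=\omega_1$. A *standard Borel space* is a measurable space isomorphic to a Borel subspace of $2^{\mathbb N}$. Write $\mathcal B(X)$ for the $\sigma$-algebra of a measurable space $X$. We recall the classical Baire category proof of the following result.

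**Lemma 4** (Loomis–Sikorski). *The homomorphism $\beta\colon K(\mathbb N)\to\mathcal B(2^{\mathbb N})$ that sends the $n$th generator $x_n$ to $\{w:w_n=1\}$ is an isomorphism.*

*Proof.* It is surjective because these sets generate the Borel sets.

Let $Z$ be the Stone space of the underlying Boolean algebra of $K(\mathbb N)$. Thus $Z$ is compact Hausdorff, and there is a Boolean isomorphism $a\mapsto\hat a$ onto its clopen sets, which form a base. If $a=\bigvee_na_n$, then the closed set $\hat a\setminus\bigcup_n\hat a_n$ contains no nonempty clopen set, so it is nowhere dense.

Define $p\colon Z\to2^{\mathbb N}$ by setting $p(z)_n=1$ exactly when $z\in\hat x_n$. Consider the elements $a$ for which $\hat a$ and $p^{-1}(\beta(a))$ differ by a meagre set. They include the generators and are closed under complements. By the previous paragraph they are closed under countable joins. So they exhaust $K(\mathbb N)$.

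If $\beta(a)=\varnothing$, it follows that the open set $\hat a$ is meagre. By the Baire category theorem it is empty, so $a=0$. Hence $\beta$ is injective. ∎

For $R=\beta(r)$, the lemma gives $K(\mathbb N)/r\cong\mathcal B(R)$. Therefore $X\mapsto\mathcal B(X)^\circ$, acting on maps by preimage, is an essentially surjective functor $\mathsf{SBor}\to\mathsf S$.

It is also fully faithful. A homomorphism $K(\mathbb N)\to\mathcal B(X)$ is just a sequence of Borel subsets of $X$. It therefore equals $u^{-1}\circ\beta$ for a unique Borel map $u\colon X\to2^{\mathbb N}$. It factors through $K(\mathbb N)/r$ exactly when $u^{-1}(R)=X$, that is, when $u$ takes values in $R$. So every homomorphism $\mathcal B(R)\to\mathcal B(X)$ is the preimage map of a unique Borel map $X\to R$.

This proves part 3 and completes the proof of the theorem. ∎
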